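# Linear Bound on the Transition Temperatures of a Frustrated Quantum Magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the triangular Ising antiferromagnet in a transverse field $\Gamma$ has an analytic free energy and exponentially decaying spin correlations whenever $\Gamma/T$ is below a constant, however large the exchange $J$ is. The proof maps the magnet exactly to weakly interacting fermions whose mass is the fugacity of topological defects. Both transition temperatures are therefore at most linear in $\Gamma$. This rules out, at weak field, the $\Gamma\ln^{2/3}(1/\Gamma)$ phase boundaries obtained from the string picture.

---

A frustrated magnet at low temperature can be so close to criticality that a very weak quantum perturbation decides its phase. A basic question is then up to what temperature the perturbation can produce order.

The standard example is the triangular Ising antiferromagnet in a transverse field,

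$$H=J\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j+\Gamma\sum_i\sigma^x_i .\tag{1}$$

At $\Gamma=0$ it is disordered for $T>0$ and critical at $T=0$ [1]. Landau theory predicts that the field creates a three-sublattice ordered phase below a temperature $T_{c,2}$, and a critical phase between $T_{c,2}$ and $T_{c,1}$ [2]. Isakov and Moessner found both phases in simulations, and argued by scaling that the boundaries leave the origin as straight lines [3]. Jiang and Emig [4] mapped the model to elastic strings and obtained

$$\frac{T_{c,1}}{J}=b\,\frac{\Gamma}{\Gamma_c}\ln^{\nu}\!\frac{\Gamma_c}{\Gamma},\qquad T_{c,2}=\frac49\,T_{c,1},\tag{2}$$

where $\nu\approx2/3$, $\Gamma_c$ is the quantum critical field, and $b$ is fitted. The two predictions conflict, since Eq. (2) makes $T_{c,1}/\Gamma$ diverge as $\Gamma\to0$. The linear law presupposes that the paramagnet survives at small fixed $\Gamma/T$ as $J/T\to\infty$. Ordinary perturbation theory cannot show this, because the classical correlation length diverges like $e^{2J/T}$.

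In this Letter we settle the question.

**Theorem.** *There is an absolute constant $\epsilon_0>0$ such that the following holds for all $J>0$ and $0\le\Gamma<\epsilon_0T$. The free energy per site in the thermodynamic limit is real analytic in $T$. On the periodic $L\times L$ lattice with $L$ even,*

$$|\langle\sigma^z_i\sigma^z_j\rangle|\le C e^{-r_{ij}/\xi},\tag{3}$$

*where $C$ and $\xi$ are finite and depend on $J,\Gamma,T$ but not on $L$.*

We know of no earlier proof in this regime. The closest rigorous results concern classical dimers with weak finite-range interactions and no defects [5], and pairs of coupled Ising ferromagnets [6]. Like those works we use a fermionic renormalization group, here formulated as an analytic map in the manner of Ref. [7]. Its one deep input is the bound of Benfatto and Mastropietro on the running coupling of the Luttinger reference model [8], quoted below. The additional ingredients are a treatment of quantum fluctuations and defects that is uniform in $J/T$, and a route from the fermions back to the spins. We do not compute $\epsilon_0$, and we do not prove that the ordered and critical phases exist.

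***Model for magnet, dimers, and fermions.***—Let $\mathbf a_1,\mathbf a_2$ be primitive vectors at $60^\circ$. We use the rhombic torus with periods $L\mathbf a_1,L\mathbf a_2$ and the rectangular torus with periods $L\mathbf a_1,L(\mathbf a_2-\mathbf a_1/2)$. Both have $N=L^2$ sites and no noncontractible loop shorter than $L$. Each has four partition functions $Z_\tau(\beta)$, with periodic or antiperiodic spins in each direction. Define

$$\mathcal Z_\theta=\tfrac12\sum_\tau Z_\tau-Z_\theta,\qquad\text{so that}\qquad Z_\tau=\tfrac12\sum_\theta\mathcal Z_\theta-\mathcal Z_\tau .\tag{4}$$

Most of the work goes into the following statement.

**Proposition.** *Let $\beta\ge0$ and $\epsilon\equiv\beta\Gamma<\epsilon_0$. For any sequence of these tori with $L\to\infty$, and any complex $\beta_L\to\beta$, all $\mathcal Z_\theta(\beta_L)$ are nonzero for large $L$.*

Put $n_e=1$ on a frustrated bond $e$ and $n_e=0$ otherwise, and regard frustrated bonds as dimers on the dual honeycomb lattice. Each dual vertex meets one or three dimers. A vertex with three is a defect and has fugacity $t=e^{-2\beta J}$. Each such dimer configuration corresponds to one $\tau$ and two opposite spin configurations.

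The field is included through the path integral $Z_\tau=\int\mathcal D\sigma\,e^{-\beta\overline E}$. Each spin follows a periodic trajectory on the time interval $[0,1]$, and $2k$ ordered flip times carry Lebesgue measure multiplied by $(\beta\Gamma)^{2k}$. The overline denotes the time average, here of the exchange energy.

Divide the spins that flip into connected components $X$. We attribute the integral over $X$ in equal shares to the static configurations of $X$ that have the lowest energy given its neighbors. Explicitly, let
$$E_X(s)=J\sum(2n_{ij}-1)s_is_j,$$
summed over bonds that touch $X$, with $s_i=\pm1$ in $X$ and $s_i=1$ outside. If $s\equiv1$ is one of $d$ minimizers of $E_X$, put

$$\rho(X)=\frac1d\int'\mathcal Ds\;e^{-\beta[\overline{E_X(s)}-E_X(1)]},\tag{5}$$

where the prime requires every spin in $X$ to flip. Otherwise put $\rho(X)=0$. Then, exactly,

$$Z_\tau=2e^{\beta JN}\sum_{n\in\tau}t^{\#\text{defects}}\sum_{\{X\}}\prod_X\rho(X),$$

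where the last sum runs over families of disjoint, nonadjacent connected sets.

The bracket in Eq. (5) lies between $0$ and $12J|X|$, and the primed measure has total variation $[2(\cosh|\beta\Gamma|-1)]^{|X|}$. Hence

$$|\rho(X)|\le(C|\beta\Gamma|^2)^{|X|}\qquad\text{for }|\beta\Gamma|\le1,\quad J\,\mathrm{Re}\,\beta\ge-1,\tag{6}$$

with $C$ absolute. This is the source of the uniformity in $J$.

Next we pass to fermions. Let $\delta_a=(\cos\frac{2\pi a}3,\sin\frac{2\pi a}3)$ for $a$ modulo 3. A black honeycomb vertex $\mathbf b$ has the white neighbors $\mathbf w=\mathbf b+\delta_a$. The origin is the center of a hexagon whose black corners are the $\delta_a$. Attach Grassmann variables $\phi_{\mathbf v,a}$ to every vertex, and set $\hat n_e=\phi_{\mathbf b,a}\phi_{\mathbf b+\delta_a,a}$.

Write $\rho(X)$ as a multilinear polynomial in its at most $6|X|$ variables $n_e$. The moduli of its coefficients sum to at most $3^{6|X|}\max|\rho(X)|$. Nonadjacent sets involve disjoint bonds, so the products are multilinear as well. Substitute $\hat n_e$ for $n_e$. Since the $\hat n_e$ commute, the cluster expansion [9] applies to the sum over $\{X\}$ and turns it into $e^{\text{const}+W}$, with $W=\sum_{Y\neq\emptyset}W_Y\prod_{e\in Y}\hat n_e$. By Eq. (6), for any fixed $h$ and sufficiently small $|\beta\Gamma|$,

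$$\sum_{Y\ni e}|W_Y|\,h^{|Y|}(1+\mathrm{diam}\,Y)^2\le C_h|\beta\Gamma|^2 .\tag{7}$$

In this norm $W$ is analytic in $\beta$. On the plane it has all lattice symmetries, and it is real for real $\beta$. On a torus it differs from its plane version only by clusters whose size is at least of order $L$.

Replacing each vertex by a triangle turns our configurations into perfect matchings [10]. Orient the triangles counterclockwise and the other edges from black to white. Every face then has an odd number of counterclockwise edges, so Kasteleyn's theorem applies [11]. For each of the four fermionic boundary conditions, the Pfaffian counts three of the classes $\tau$ with one sign and the fourth with the other, and the exceptional class is different in each case. Together with $\hat n_ee^{\hat n_e}=\hat n_e$ this gives

$$\mathcal Z_\theta\propto\int d\phi\,\exp\Big[\frac1t\sum_{\mathbf v,a}\phi_{\mathbf v,a}\phi_{\mathbf v,a+1}+\sum_e\hat n_e+W\Big],\tag{8}$$

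with a nonzero constant of proportionality.

***Fermion model.***—A potential is an even series $V=\sum_{n\ge2}\int V_n\,\Psi(x_1)\cdots\Psi(x_n)$ with antisymmetric kernels. Integrals include component labels, and are sums on a lattice. Define

$$|V_n|=\sup_{x_1}\int|V_n(x_1,\dots,x_n)|\,(1+\mathrm{diam}\{x_i\})^2\,dx_2\cdots dx_n,\qquad\|V\|_h=\sum_nh^n|V_n| .$$

For a covariance $G$, let $\alpha=\sup_x\int|G(x,y)|(1+|x-y|)^2dy$. Let $g^2$ exceed the normalized momentum integral of $\|\hat G(k)\|$. "Unweighted" means that the distance factors are omitted. The first lemma is standard [12].

**Lemma 1.** *If $\alpha\|V\|_{h+3g}<g^2$, the cumulant series for the field-dependent part $\mathcal S_GV$ of $\ln\mathbb E_G\,e^{V(\Psi+\cdot)}$ converges in $\|\cdot\|_h$ and is analytic in $V$. The same holds for unweighted norms. On a torus the constant part also converges, so $\mathbb E_Ge^V\ne0$.*

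*Proof.* The tree formula [12] writes the $s$th cumulant as a sum over spanning trees. Each tree line carries $G$. The other contracted fields form an average of Pfaffians $\mathrm{Pf}[r_{ij}G]$, where $r$ is a positive semidefinite matrix with unit diagonal. By Gram's inequality each of these fields costs at most $g$, and each tree line costs $\alpha$. There are $(s-2)!/\prod(d_i-1)!$ trees with degrees $d_i$, and $\sum_dd\binom nd(h+g)^{n-d}g^d\le(h+3g)^n$. The term of order $s\geq2$ is therefore at most $(\alpha/g^2)^{s-1}\|V\|_{h+3g}^s/s(s-1)$. ∎

Let $\Pi_L$ wrap a periodic kernel from the plane onto the torus, with the boundary phases. It does not increase unweighted norms.

**Lemma 2.** *Let $G,V$ satisfy the weighted condition of Lemma 1 on the plane. If $V_L-\Pi_LV\to0$ in the unweighted norm $\|\cdot\|_{h+3g}$, then Lemma 1 applies on the torus for large $L$, and $\mathcal S_{\Pi_LG}V_L-\Pi_L\mathcal S_GV\to0$ in the unweighted norm $\|\cdot\|_h$.*

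*Proof.* Wrapping does not increase $\alpha$, and momentum sums converge to the integral that defines $g$. The series thus converges uniformly in $L$ and is uniformly continuous in the potential. It suffices to take $V_L=\Pi_LV$ and consider one connected graph. Lift a spanning tree of the graph to the plane. The two expressions then differ only in that the other lines carry $\Pi_LG$ instead of $G$. This difference is bounded, and tends to zero uniformly at distances below one quarter of the shortest period. Larger configurations contribute $O(L^{-2})$ because of the weights. ∎

To prove the Proposition it is now enough to integrate out all fields *on the plane, at real $\beta$, in finitely many steps*. Each step must be an application of Lemma 1, a bounded linear change of fields, or a transfer of a bilinear term between the potential and the Gaussian weight. By Lemma 2 the same steps, with the same coefficients, can be performed on a large torus at $\beta_L$. Each extracts a nonzero factor. The number of steps may depend on $\beta$.

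Let $\mu(k)=\sum_ae^{ik\cdot\delta_a}$. The $6\times6$ symbol of the quadratic part of Eq. (8) has determinant

$$t^{-4}\big[(1-t^2)|\mu(k)|^2+t^2(3+t^2)\big].$$

For $t_0\le t\le1$, with any fixed $t_0>0$, its inverse is smooth with uniform bounds. One application of Lemma 1 to $W$ then suffices when $\epsilon$ is small. From now on $t<t_0$.

The integral over each triangle can be replaced by the substitution $\phi_{\mathbf v,a}=\psi_{\mathbf v}+\sqrt t\,\zeta_{\mathbf v,a}$. Here $\psi_{\mathbf v}$ is integrated without weight, and $\zeta$ is Gaussian, independent between vertices, with $\langle\zeta_a\zeta_{a+1}\rangle=1/3$. Indeed, up to a common factor, both prescriptions assign $1$ to $\phi_a$, $t$ to $\phi_1\phi_2\phi_3$, and $0$ to even monomials. The action becomes

$$\sum_{\langle\mathbf{bw}\rangle}\psi_{\mathbf b}\psi_{\mathbf w}+U,\qquad U=\sum_e(\hat n_e-\psi_{\mathbf b}\psi_{\mathbf w})+W=O(\sqrt t+\epsilon^2).$$

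The symbol $\mu$ of the first term vanishes only at $\omega\mathbf Q$, with $\omega=\pm$ and $\mathbf Q=(0,4\pi/3\sqrt3)$. For small $\kappa$,

$$\frac2{3\kappa}\,\mu(\omega\mathbf Q+\kappa k)=D_\omega(k)+r_\omega(k),\qquad D_\omega=ik_1-\omega k_2,\qquad r_\omega=O(\kappa|k|^2).$$

Fix a smooth radial cutoff $0\le\chi\le1$ that equals $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. Split off from $1/\mu$ the part $(2/3\kappa)\chi/(D_\omega+\chi r_\omega)$ near each zero. The rest of $1/\mu$ is smooth, and we integrate it out together with $\zeta$ by Lemma 1. The remaining field is

$$\psi_{\mathbf b}=c_\kappa\sum_\omega e^{-i\omega\mathbf Q\cdot\mathbf b}\Psi^+_\omega(\kappa\mathbf b),\qquad\psi_{\mathbf w}=c_\kappa\sum_\omega e^{i\omega\mathbf Q\cdot\mathbf w}\Psi^-_\omega(\kappa\mathbf w).$$

For a suitable $c_\kappa\propto\sqrt\kappa$, its quadratic action has the symbol $D_\omega/\chi+r_\omega$. We move $r_\omega$ into the potential, leaving the propagator $\chi/D_\omega$. If the torus has modes at $k=0$, they are left unintegrated until the last step.

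The field $\Psi$ has momenta $|k|\le2$ only. We may therefore *smooth* any potential by multiplying each leg by a fixed smooth radial cutoff that equals $1$ for $|k|\le2$ and $0$ for $|k|\ge3$. This gives a continuum potential $V_0$. Three smoothed local terms will be needed:

$$K=\sum_\omega\int\Psi^+_\omega(\partial_1+i\omega\partial_2)\Psi^-_\omega,\qquad F=\int\Psi^+_+\Psi^-_+\Psi^+_-\Psi^-_-,\qquad M=i\int(\Psi^+_+\Psi^+_-+\Psi^-_+\Psi^-_-).$$

Write $V=V^++V^-$ for the parts that are even and odd under $\Psi^\pm\to\pm i\Psi^\pm$. Regard $t$ and $W$ as independent variables. By Lemma 1, $V_0$ is analytic in $\sqrt t$ and $W$, and by $\zeta\to-\zeta$ it is analytic in $t$. The above transformation leaves $\hat n_e$ unchanged and reverses $t$. So $V_0^+$ is even in $t$ and $V_0^-$ is odd. At $W=0$ the term linear in $t$ is

$$-\frac t3\sum_a\Big(\sum_{\mathbf b}\psi_{\mathbf b+\delta_a}\psi_{\mathbf b+\delta_{a+1}}+\sum_{\mathbf w}\psi_{\mathbf w-\delta_a}\psi_{\mathbf w-\delta_{a+1}}\Big).$$

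Expanding it about $\pm\mathbf Q$ and using Cauchy estimates for the remainder, we obtain in any fixed norm $\|\cdot\|_h$

$$V_0^+=O(\kappa)+O_\kappa(t^2+\epsilon^2),\qquad V_0^-=\frac{2t}{\sqrt3\,\kappa}\big[M+O(\kappa)+O_\kappa(t^2+\epsilon^2)\big].\tag{9}$$

The defects thus enter as a mass term. We must show that no other relevant term competes with it. The potential $V_0$ is invariant under the following maps:

1. Lattice translations, $\Psi^\pm_\omega(x)\to e^{\mp i\omega\mathbf Q\cdot\mathbf a}\Psi^\pm_\omega(x+\kappa\mathbf a)$.
2. The rotation $\mathcal R$ by $120^\circ$, $\Psi^\pm_\omega(x)\to e^{-2\pi i\omega/3}\Psi^\pm_\omega(\mathcal Rx)$.
3. The reflection $\Psi^\pm_\omega(x_1,x_2)\to\pm i\Psi^\pm_{-\omega}(x_1,-x_2)$.
4. The inversion $\Psi^\pm_\omega(x)\to\pm\Psi^\mp_\omega(-x)$.
5. Complex conjugation of the coefficients combined with $\omega\to-\omega$.

These come from the corresponding maps of $\phi$. The black and white variables receive the factors $(i,-i)$ under reflection and $(1,-1)$ under inversion, so that the $\hat n_e$ are permuted and the triangle terms are preserved.

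Call a potential *admissible* if it has symmetries 1–4 and each leg has momentum at most $3$. Its two- and four-leg kernels carry total momentum at most $12$. If $|\mathbf Q|/\kappa>12$, symmetry 1 forces this momentum to vanish, so these kernels are invariant under all translations. It also leaves only the bilinears $\Psi^+_\omega\Psi^-_\omega$ and $\Psi^\pm_+\Psi^\pm_-$.

By symmetry 2 the symbol of the first bilinear obeys $f_\omega(\mathcal Rk)=e^{2\pi i\omega/3}f_\omega(k)$. Hence $f_\omega=z_\omega D_\omega+O(k^2)$, and symmetry 3 gives $z_+=z_-$. The symbols of the other two are invariant under $\mathcal R$, so they have no linear term, and symmetry 4 equates their values at $k=0$. By antisymmetry, $F$ is the only local quartic term. Thus

$$V=zK+\lambda F+mM+V_{\rm irr},\tag{10}$$

where the two-leg symbols of $V_{\rm irr}$ are $O(k^2)$ and its four-leg symbol vanishes at zero momentum. Symmetry 5 makes $z,\lambda,m$ real.

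We normalize $F$ and $M$ to unit norm, and let $\|V\|$ be the sum of the $\|\cdot\|_h$ norms of the four terms in Eq. (10). The decomposition acts within each degree, so this norm is equivalent to $\|\cdot\|_h$ with constants independent of $h$.

***Flow of the couplings.***—Fix a large scale factor $\gamma$. One renormalization step $V\mapsto R(V)$ consists of three operations.

1. Move $zK$ into the Gaussian weight and multiply the fields in the potential by $(1+z)^{-1/2}$.
2. Integrate out the covariance
$$\hat G_z=\frac1{D_\omega(k)}\Big[\frac{(1+z)\chi(k)}{1+z\chi(k)}-\chi(\gamma k)\Big],$$
which is smooth and supported in $1/\gamma\le|k|\le2$.
3. Rescale, $\Psi(x)\to\gamma^{-1/2}\Psi(x/\gamma)$, and smooth.

The propagator is again $\chi/D_\omega$. All symmetries are preserved, with $\kappa/\gamma$ in place of $\kappa$, and the estimates below do not depend on $\kappa$. Since $1/|k|$ is integrable, one constant $g$ serves for all $\gamma$.

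Operation 3 multiplies $|V_n|$ by at most $A^n\gamma^{2-n/2}$, where $A$ is the weighted $L^1$ norm of the smoothing kernel. Take $A\gamma^{-1/2}\le1/4$ and $h\ge12g$. Operation 3 is then bounded from $\|\cdot\|_{h/4}$ to $\|\cdot\|_h$. By Lemma 1, $R$ is analytic on a small ball of complex admissible potentials.

Its derivative $R'$ at zero satisfies

$$R'K=0,\qquad R'F=F,\qquad R'M=\gamma M,\qquad\|R'V_{\rm irr}\|\le\tfrac18\|V_{\rm irr}\| .\tag{11}$$

For the second identity, note that self-contractions of $F$ vanish because $\hat G_0$ is odd. For the inequality there are three kinds of terms.

- Uncontracted terms with $n\ge6$ acquire a factor of at most $A^6/\gamma$.
- For uncontracted terms with $n=2$ or $4$, Taylor expand the smoothing kernels about the position of the first leg. The constant term drops out, and for $n=2$ so does the linear term, because the corresponding moments of $V_{\rm irr}$ vanish. The remainder is controlled by the weight $(1+\mathrm{diam})^2$. It gains $C\gamma^{-2}$ for $n=2$ and $C\gamma^{-1}$ for $n=4$. The net factor is $C/\gamma$ in both cases.
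- Contractions from $n$ to $n'\le n-2$ legs contribute a factor of at most $\gamma^2\sum_{n'}\binom n{n'}(g/h)^{n-n'}4^{-n'}\le\gamma^2(4g/h)^2$.

Choosing first $\gamma$ and then $h$ large proves Eq. (11). From here on, constants may depend on $\gamma$ and $h$.

Write $V^+=\lambda F+y$ and $V^-=mM+u$, and let $v=\|V^-\|$. The map $R$ commutes with $\Psi^\pm\to\pm i\Psi^\pm$. By analyticity,

$$R(V)^+=R(V^+)+O(v^2),\qquad R(V)^-=R'V^-+O(v\|V\|).\tag{12}$$

Consider the even admissible potentials that are also invariant under all translations and under $\Psi^\pm_\omega\to e^{\mp i\omega\varphi}\Psi^\pm_\omega$ for all $\varphi$. They are admissible for every $\kappa$, and $R$ preserves this class. By Eq. (11) and the contraction principle, the class contains an analytic curve $y_*(\lambda)=O(\lambda^2)$ with

$$R\big(\lambda F+y_*(\lambda)\big)=\big[\lambda+B(\lambda)\big]F+y_*(\lambda),$$

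where $B=O(\lambda^2)$ is analytic.

For any admissible trajectory $V_{j+1}=R(V_j)$, put $d_j=\|y_j-y_*(\lambda_j)\|$. On a small enough ball, $y\mapsto R(\lambda F+y)$ and $y_*$ have Lipschitz constants at most $1/4$. Hence

$$\begin{aligned}|\lambda_{j+1}-\lambda_j-B(\lambda_j)|&\le\tfrac14d_j+Cv_j^2,\\ d_{j+1}&\le\tfrac14d_j+\tfrac14|B(\lambda_j)|+Cv_j^2 .\end{aligned}\tag{13}$$

We now use the following result of Benfatto and Mastropietro (Ref. [8], Theorem 3.1 and its proof; see also Sec. 1.5 there).

> *For the model with propagator $\chi/D_\omega$ and interaction $\lambda F$, with $\lambda$ real and small, the running quartic coupling equals $\lambda+O(\lambda^2)$ uniformly in the number of scales integrated.*

Their multiscale integration allows any $\gamma\ge2$ with our cutoff, and in infinite volume it consists of operations 1 and 2. Operation 3 only changes units and the representation of the kernels. Their running coupling is therefore $\lambda_j/(1+z_j)^2$ on the trajectory that starts at $\lambda F$, up to the sign and normalization of $F$.

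On this trajectory $v_j=0$. Induction with Eq. (13) gives $d_j,z_j=O(\lambda^2)$ and $\lambda_j=\lambda+O(\lambda^2)$ for all $j$. Suppose that $B$ had a nonzero leading term $B_p\lambda^p$. For small $\lambda\ne0$, Eq. (13) would give $\limsup d_j\le\frac12|B_p\lambda^p|$. Then $\lambda_{j+1}-\lambda_j$ would eventually have a fixed sign and modulus at least $\frac12|B_p\lambda^p|$, which contradicts the boundedness of $\lambda_j$. Thus $B\equiv0$.

Summing Eq. (13) now shows that every admissible trajectory obeys

$$\|V_j^+\|\le C\Big(\|V_0^+\|+\sum_{i<j}v_i^2\Big)\tag{14}$$

as long as it stays in the ball. The constant does not depend on $j$.

We apply this to the magnet. Choose a small $\delta$, and then $m_*$ small compared with $\delta$. By Eq. (9) we can choose $\kappa$, and then $t_0$ and $\epsilon_0$, so that

$$\|V_0^+\|\le m_*^2,\qquad0<m_0<m_*,\qquad\|u_0\|\le\delta m_0 .$$

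Equations (11) and (12) give

$$|m_{j+1}-\gamma m_j|+\|u_{j+1}\|\le\tfrac18\|u_j\|+Cv_j\|V_j\| .$$

If $\|u_j\|\le\delta m_j$ and $C\|V_j\|\le\delta/4$, the right side is at most $\delta m_j$. In that case

$$2m_j\le m_{j+1}\le(\gamma+1)m_j,\qquad\|u_{j+1}\|\le\delta m_{j+1}.$$

We stop at the first $j_*$ with $m_{j_*}\ge m_*$. Up to that step the masses grow geometrically, so $\sum v_i^2\le Cm_*^2$. Equation (14) then gives $\|V_j^+\|\le Cm_*^2$, and hence $\|V_j\|\le Cm_*$. This closes the induction for small $m_*$. With $m=m_{j_*}$ we arrive, after finitely many steps, at

$$\|V_{j_*}-mM\|\le Cm_*^2+\delta m\le2\delta m .$$

Finally, move $mM$ into the Gaussian weight. The new covariance has the denominator $|k|^2+cm^2\chi^2$ with a fixed $c>0$, so it is nonsingular, also at $k=0$. It is the sum of a smoothly cut-off massive Dirac propagator and a term with uniformly smooth symbol supported in $1/2\le|k|\le2$. By scaling, its unweighted $\alpha$ is at most $C/m$. Its constant $g$ is bounded independently of $m$, and we take our original $g$ to cover it.

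The unweighted condition of Lemma 1 thus reads $2C\delta<g^2$. This fixes the choice of $\delta$, and a last application of Lemma 1 integrates out all remaining fields. We decrease $\epsilon_0$, if necessary, to cover the case $t\ge t_0$. The constants were chosen in the order $\gamma,h,\delta,m_*,\kappa,t_0,\epsilon_0$, and none depends on $J$. This proves the Proposition. ∎

***Phase diagram.***—We now deduce the Theorem, using the known principle that absence of zeros propagates high-temperature decay [13]. Fix $\beta_1=1/T$ with $\beta_1\Gamma<\epsilon_0$. By the Proposition and compactness, there is an open rectangle around $[0,\beta_1]$ in which none of the eight functions $\mathcal Z_\theta$ (four for each torus) vanishes for large $L$.

Their logarithms equal $N\ln2$ at $\beta=0$ and have real parts at most $CN$. Map the rectangle conformally onto the unit disk, fixing $0$, and let $q<1$ be the modulus of the image of $\beta_1$. By the Borel–Carathéodory inequality, the logarithms are $O(N)$ on the disk of radius $\sqrt q$.

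The Taylor coefficients of $\ln Z_\tau$ at $\beta=0$ are sums over connected clusters. Below order $L$ no cluster winds around a torus, so these coefficients are the same for both tori and all $\tau$. By Eq. (4) the same is true of the $\ln\mathcal Z_\theta$. The Schwarz lemma then bounds their differences at $\beta_1$ by $CNq^{L/2}$. Using Eq. (4) again, any two of the eight spin partition functions satisfy

$$Z/Z'=1+O(e^{-cL}),\qquad c>0.\tag{15}$$

The functions $N^{-1}\ln\mathcal Z_\theta$ are thus locally bounded in the rectangle and converge on the real interval to $-\beta$ times the free energy. Vitali's theorem shows that this limit is analytic.

For the spins we use an inequality of Tomboulis–Yaffe type [14]. Let $\mathcal T$ be the row-to-row transfer operator of the path integral, with the energy of each row shared equally between its two neighboring factors. It acts on functions of $L$ spin trajectories and has a bounded kernel on a finite measure space. The periodic partition functions of the two tori are

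$$Z_{\rm rh}=\mathrm{Tr}\,\mathcal T^L,\qquad Z_{\rm rect}=\mathrm{Tr}\,(\mathcal T\mathcal T^\dagger)^{L/2}=\|\mathcal T\|_L^L,$$

where $\|\cdot\|_L$ is the Schatten norm. Let $P_\pm$ project on the states that are even or odd under the global spin flip. Inserting the flip in the trace makes the boundary condition antiperiodic, so Eq. (15) gives

$$p\equiv\|P_-\mathcal T\|_L^L/Z_{\rm rect}=O(e^{-cL}).$$

A spin exchanges the two sectors. For spins whose rows are a distance $r\le L/2$ apart,

$$Z_{\rm rh}\langle\sigma^z_i\sigma^z_j\rangle=\sum_\pm\mathrm{Tr}\,\big[\sigma_i(P_\pm\mathcal T)^r\sigma_j(P_\mp\mathcal T)^{L-r}\big].$$

Hölder's inequality and Eq. (15) yield

$$|\langle\sigma^z_i\sigma^z_j\rangle|\le\frac{Z_{\rm rect}}{Z_{\rm rh}}\big(p^{r/L}+p^{1-r/L}\big)\le Ce^{-cr}.$$

The rhombic torus is symmetric under $\mathbf a_1\leftrightarrow\mathbf a_2$, and in one of these two row directions $r$ is at least half the lattice distance between $i$ and $j$. The finitely many small $L$ are absorbed in $C$. This proves Eq. (3) and the Theorem. ∎

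Equation (3) excludes both long-range order and algebraic decay. The transition temperatures therefore obey

$$T_{c,2}\le T_{c,1}\le\Gamma/\epsilon_0\qquad\text{for all }J.\tag{16}$$

Both formulas in Eq. (2) violate this bound at small $\Gamma$, for any positive $b$, $\nu$ and $\Gamma_c$. They may still serve as fits at intermediate fields, but at weak field they assign a critical and an ordered phase to a region that is paramagnetic.

The slopes of the true boundaries lie beyond the proof, but Eq. (5) suggests an estimate, which is only heuristic. For $J\to\infty$ the leading term of $W$ is $\epsilon^2/2$ per flippable spin. Let $p_a$ be the densities of the three dimer orientations, and put $s_a=\sin\pi p_a$ and $A_a=p_a/s_a$. In the free dimer model [15] the entropy per site falls by $\frac{\pi}{2\sqrt3}\sum_a(p_a-\frac13)^2$ for a small tilt, and a spin is flippable with probability

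$$2s_1s_2s_3\Big(2A_1A_2A_3+\frac1\pi\sum_aA_a^2-\frac1{\pi^3}\Big).$$

Expanding this to second order in the tilt gives the first correction to the string stiffness. If the spin exponent $\eta$ is inversely proportional to the stiffness, as in the height description, then

$$\frac1\eta=2\Big[1+\Big(\frac{2\sqrt3}\pi-\frac9{2\pi^2}\Big)\frac{\Gamma^2}{T^2}+\dots\Big].$$

Setting $\eta=1/4$ and $1/9$ [16] in the truncated series gives $T_{c,1}\approx0.80\,\Gamma$ and $T_{c,2}\approx0.43\,\Gamma$, with no fitted parameter. The truncation is uncontrolled there, although the values agree with the slopes $0.86\pm0.09$ and $0.41\pm0.05$ reported in Ref. [3].

The proof of the Proposition uses only the smallness, locality and symmetry of $W$, so it should extend to other weak perturbations that respect the lattice and spin-flip symmetries. A matching lower bound on $T_{c,1}$ requires control of the fermions at a coupling of order one, and is not provided by this method.
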